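\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\numberwithin{equation}{section}

\newcommand{\bR}{{\mathbb R}}
\newcommand{\bC}{{\mathbb C}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\bT}{{\mathbb T}}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\ep}{\varepsilon}
\newcommand{\pr}{\varpi}
\newcommand{\Ann}{\operatorname{Ann}}

\newtheorem{ithm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{defin}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\title[Calibrated coisotropic fibrations]{Calibrated coisotropic fibrations near intermediate complex structure limits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Near a maximal degeneration, a Calabi--Yau manifold is expected to be fibred by special Lagrangian tori. For a class of degenerations that are not maximal, Li and Tosatti asked whether the generic region is fibred by coisotropic submanifolds. We prove that it is, for all their families and in all dimensions. The fibres satisfy a calibration condition that makes them locally unique. The fibration is the moment map of a torus action, and it converges to the optimal transport map that governs the limit of the Ricci-flat metrics.

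The method is to treat each fibre as a canonical relation in a twisted product, in the manner of Ben-Bassat and Boyarchenko. The whole fibration then becomes one canonical relation, whose source is a generalized complex manifold that is neither complex nor symplectic.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivation}
Consider a degenerating polarized family of Calabi--Yau $n$-folds $X_t$. The large-scale shape of the Ricci-flat metrics depends on the dimension $m$ of the essential skeleton. For $m=n$, Strominger, Yau and Zaslow \cite{SYZ} predict a fibration by special Lagrangian tori. Li \cite{L1} constructed one on most of the volume for the Fermat family, using a perturbation argument of Zhang \cite{Zh}.

When $0<m<n$ one speaks of an \emph{intermediate complex structure limit}. The expected fibres are then $m$-torus bundles over a Calabi--Yau manifold $Y$ of dimension $n-m$. Sun and Zhang \cite{SZ} established this picture for a family with $m=1$, and proposed an extension of the SYZ conjecture to general degenerations. For a large class of families with arbitrary $m$, Li \cite{L2} found the limit of the K\"ahler potentials, and Li and Tosatti \cite{LT} proved convergence of the metrics on the generic region. The fibres in these works are compatible with the Ricci-flat K\"ahler form only approximately. In \cite[Remark 1.4]{LT} it is suggested that exact coisotropic fibrations should exist, and this is left as a question. We answer it here.

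The problem differs from the Lagrangian one in two ways. First, there is no evident equation to solve. Being coisotropic is an empty condition when $m=1$, and in higher codimension it is a condition whose deformations can be obstructed \cite{Za}. Second, the torus bundles are nontrivial. As the tori collapse, small exact $2$-forms on a fibre cease to have small primitives (Example \ref{ex:small}), so the uniform linear estimate of the Lagrangian case fails.

Our approach comes from Ben-Bassat and Boyarchenko \cite{BB}. They study a submanifold through a graph in a \emph{twisted product}, and take the generalized Lagrangian submanifolds of such products as the morphisms between generalized complex manifolds. This extends the symplectic category of Guillemin--Sternberg \cite{GS} and Weinstein \cite{We}. We accordingly look for a fibre $C\subset X_t$ together with its reduction map $C\to Y$. The graph of this map is Lagrangian in $\overline Y\times X_t$. This product is Calabi--Yau, so we can ask that the graph be special Lagrangian, which supplies the equation. The second difficulty disappears once the size of $Y$ is made one of the unknowns.

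That the graph of a reduction is Lagrangian is classical, and Ziltener \cite{Zi} used it to study leafwise fixed points. Ruan \cite{Ru} showed that coisotropic submanifolds whose leaves form a fibration have unobstructed deformations within that class.

\subsection{Main results}\label{ss:results}
We use the families of \cite{L2,LT}. Let $M$ be a Fano manifold of dimension $n+1$, and let $L$ be an ample line bundle with $-K_M=(d_0+\dots+d_m)L$, where $d_i>0$ and $0<m<n$. Take generic sections $F_i$ of $L^{d_i}$ and $F$ of $-K_M$, so that their divisors are smooth and transverse. Put
\[
X_t=\{F_0\cdots F_m+tF=0\},\qquad Y=\{F_0=\dots=F_m=0\}.
\]
Let $\om_t$ and $\om_Y$ be the Ricci-flat K\"ahler forms given by $L$, normalized as in \S\ref{ss:notation}. Let $\Om_t$ and $\Om_Y$ be holomorphic volume forms. With $T=|\log|t||$, define $x_i=-T^{-1}\log|F_i|$.

The limit of the metrics is described by a convex function $u$ on the simplex $\{x_i\ge0,\ \sum x_i=1\}$. It is smooth on $m+1$ open \emph{chambers}, whose union has full measure. The chambers play symmetric roles, so we state our results for the chamber $\Delta_0$, on which the coordinates are $x=(x_1,\dots,x_m)$. For a compact set $K\subset\Delta_0$ write
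\[
U_t(K)=\{z\in X_t: x(z)\in K\}.
\]

\begin{ithm}\label{it:1}
Let $K\subset\Delta_0$ be compact. For all small $t\neq0$ there are open sets $U\subset X_t$ and $B\subset\bR^m$, with $U\supset U_t(K)$, and smooth maps $\mu:U\to B$ and $q:U\to Y$, with the following properties.
\begin{enumerate}[(a)]
\item The map $\mu$ is the moment map of a free Hamiltonian action of an $m$-torus on $(U,\om_t)$, and $(q,\mu):U\to Y\times B$ is the quotient map.
\item Each fibre $C$ of $\mu$ is a compact connected coisotropic submanifold, and
\[
\om_t|_C=\Bigl(1+\sum_{a=1}^m d_a\mu_a\Bigr)\,q^*\om_Y|_C .
\]
\item The form $q^*\overline{\Om}_Y\wedge\Om_t$ has constant phase on each fibre. The graph of $q|_C$ is therefore special Lagrangian in $\overline Y\times X_t$, when $Y$ is scaled by the factor in {\rm(b)}.
\item $\sup_U|\mu-\nabla u(x)|\to0$ as $t\to0$.
\end{enumerate}
Given $\delta>0$, the sets $U$ belonging to the $m+1$ chambers can be made to cover all but a fraction $\delta$ of the volume of $X_t$, for all small $t$.
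\end{ithm}

The construction involves choices, but its outcome does not.

\begin{ithm}\label{it:2}
Suppose that a submanifold of $X_t$, together with a map to $Y$, satisfies {\rm(c)} and the equation in {\rm(b)} with some constant factor. Suppose also that it is $C^1$-close to a level set of $x$ over $K$ with its natural projection. Then it is a fibre of $\mu$, and its map to $Y$ is $q$, up to a translation if $Y$ is an elliptic curve.
\end{ithm}

The required closeness is independent of $t$ and is made precise in Theorem \ref{t:unique}. Finally, the relations given by the separate fibres fit together.

\begin{ithm}\label{it:3}
The manifold $\check U=Y\times B\times\bR^m$ has a generalized complex structure with $m$ complex directions, whose symplectic leaves are the reduced spaces of $\mu$. After a $B$-field transform of the twisted product $\check U\times U$, the fibre product $\check U\times_{Y\times B}U$ is generalized Lagrangian.
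\end{ithm}

Given Theorem \ref{it:1}, this last statement is a form of T-duality, as developed in \cite{Be,CG}. Our results concern the generic region only; we do not extend the fibration over the rest of $X_t$.

\subsection{Structure of the paper}
Special relations are defined in \S\ref{s:rel}. In \S\ref{s:neck} we state the theorem of Li and Tosatti and put it in the form we need. The steps of the construction are stated in \S\ref{s:constr}, and the dual manifold is described in \S\ref{s:dual}. Examples occupy \S\ref{s:ex}. Apart from one immediate verification, all proofs are collected in \S\ref{s:proofs}.

\subsection{Notation and conventions}\label{ss:notation}
We write $dd^c=i\partial\bar\partial$. Fix a Hermitian metric on $L$ such that the form $\om_M=-dd^c\log|e|$, with $e$ a local holomorphic frame, is K\"ahler and restricts on $Y$ to a Ricci-flat form $\om_Y$. Then $\om_t$ is the Ricci-flat form in the class of $\om_M|_{X_t}$. We put $\ep=T^{-1/2}$.

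The manifold $Y$ is connected. By the Lefschetz theorem $b_1(Y)=0$, unless $n-m=1$, in which case $Y$ is an elliptic curve. Indices $a,b$ run from $1$ to $m$, and $u_a$, $u_{ab}$ are partial derivatives. The Hamiltonian field $X_f$ is defined by $\iota_{X_f}\om=-df$. Constants $C$ may depend on $K$ but not on $t$.

\section{Special relations}\label{s:rel}

\subsection{Summary}
We describe coisotropic submanifolds with a prescribed reduction as Lagrangians in a twisted product, and we impose the special Lagrangian condition on them.

\subsection{Definitions}
Let $(X,\om,\Om)$ and $(Y,\om_Y,\Om_Y)$ be Calabi--Yau manifolds of dimensions $n$ and $n-m$. For $c>0$, the \emph{twisted product of scale $c$} is $\overline Y\times X$ with K\"ahler form $-c\,\om_Y+\om$ and holomorphic volume form $\overline\Om_Y\wedge\Om$. The bar on $Y$ denotes the conjugate complex structure.

\begin{defin}
Let $P$ be a closed connected oriented manifold of dimension $2n-m$. A \emph{relation of scale $c$} is a pair $(q,j)$, where $q:P\to Y$ is a submersion with connected fibres, $j:P\to X$ is an embedding, and
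\[
j^*\om=c\,q^*\om_Y .
\]
It is \emph{special} if $q^*\overline\Om_Y\wedge j^*\Om$ has constant phase.
\end{defin}

\begin{lem}\label{l:rel}
If $(q,j)$ is a relation, then $j(P)$ is coisotropic, and its characteristic leaves are the fibres of $q$. The map $(q,j)$ is a Lagrangian embedding into the twisted product. It is special Lagrangian exactly when the relation is special.
\end{lem}

\begin{proof}
The kernel of $j^*\om$ is $\ker dq$. Its rank is $m$, the codimension of $j(P)$. The remaining claims restate the definitions, since $\dim P$ is half the real dimension of the product.
\end{proof}

In particular, the graph of a special relation is calibrated, and minimizes volume in its homology class \cite{HL}.

\subsection{Variation of the phase}
We use the following standard formula \cite[Lemma 2.3]{TY}. Suppose that a Lagrangian immersion into a Calabi--Yau manifold moves through Lagrangian immersions with velocity $V$, and that the contraction of $V$ with the K\"ahler form pulls back to $df$. Then the phase $\Theta$ varies by
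\begin{equation}\label{e:var}
\dot\Theta=\pm\Delta f+d\Theta(V^{\top}).
\end{equation}
Here $\Delta$ is the Laplacian of the induced metric, $V^\top$ is the tangential part of $V$, and the sign is a fixed convention.

\section{The geometry of the generic region}\label{s:neck}

\subsection{Summary}
We recall the known asymptotics of $\om_t$ and describe the model space. We then introduce charts in which the collapsing tori are unwrapped, and compare $X_t$ with the model in these charts.

\subsection{The metric asymptotics}
The following is \cite[Theorem 1.1 and \S2]{LT}, which builds on \cite{L2}. It is the one deep result that we use.

\begin{thm}[Li, Li--Tosatti]\label{t:LT}
There are a convex function $u$ on the simplex and disjoint open subsets $\Delta_0,\dots,\Delta_m$ of its interior, with union of full measure, such that the following holds for $\Delta_0$, and likewise for the other chambers.
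\begin{enumerate}[(a)]
\item On $\Delta_0$ the function $u(x_1,\dots,x_m)$ is smooth, the function $c=1+\sum d_au_a$ is positive, and $c^{\,n-m}\det D^2u$ is a positive constant.
\item Put $\om_t^{\rm ans}=\om_M+T\,dd^cu(x)$. For compact $K\subset\Delta_0$, the norm of $\om_t-\om_t^{\rm ans}$ with respect to $\om_t^{\rm ans}$ tends to zero uniformly on $U_t(K)$.
\item If a sufficiently large compact set is chosen in each chamber, the corresponding regions carry a fraction of the volume of $X_t$ that is arbitrarily close to $1$ as $t\to0$.
\end{enumerate}
\end{thm}

Since $u$ is convex and $D^2u>0$ on $\Delta_0$, the map $\nabla u$ is an embedding of $\Delta_0$.

\subsection{The model}\label{ss:model}
From now on $\pr:P\to Y$ is the fibre product of the unit circle bundles of $L^{d_1}|_Y,\dots,L^{d_m}|_Y$. Consider the points of $\bigoplus_aL^{d_a}|_Y$ whose components $z_a$ are all nonzero. We identify this set with $P\times\bR^m$ by means of
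\[
x_a=-T^{-1}\log|z_a|,\qquad s=x/\ep .
\]
The forms $\theta_a=T\,d^cx_a$ are pulled back from $P$. They define a connection for an action of $\bT=(\bR/\pi\bZ)^m$, and $d\theta_a=d_a\pr^*\om_Y$. Put $\eta_a=\ep\theta_a$. The model forms are
\begin{equation}\label{e:model}
\begin{aligned}
\om^0&=\om_Y+T\,dd^cu(x)=c(\ep s)\,\om_Y+\sum_{a,b}u_{ab}(\ep s)\,ds_b\wedge\eta_a,\\
\Om^0&=\Om_Y\wedge\bigwedge_a\bigl(\eta_a-\tfrac i2\,ds_a\bigr).
\end{aligned}
\end{equation}
The second form is a constant multiple of $\Om_Y\wedge\bigwedge_a d\log z_a$. Write $i_s:P\to P\times\{s\}$ for the inclusion. In the model, $(\pr,i_s)$ is a special relation of scale $c(\ep s)$.

We record one topological fact. A closed $1$-form $\xi$ on $P$ is cohomologous to an invariant one, $\sum\nu_a\theta_a+\pr^*\gamma$ with $\nu_a$ constant. Since $\om_Y$ is not exact, closedness forces $\sum d_a\nu_a=0$. Writing $\oint_a$ for the integral over an orbit of the $a$-th circle, we get
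\begin{equation}\label{e:period}
\sum_a d_a\oint_a\xi=0 .
\end{equation}

\subsection{Bounded and small families}
Fix a finite cover of $Y$ by coordinate balls, with coordinate $w$. We require each ball to be relatively compact in a larger coordinate ball on which $L$ has a holomorphic frame. Over each ball, unwrapping the torus gives a \emph{chart} of $P\times\bR^m$ with coordinates $(w,y,s)$, where $y,s\in\bR^m$. In it
\[
\eta_a=dy_a+\ep A_a(w),
\]
with $A_a$ a fixed $1$-form. The deck group $\pi\ep\bZ^m$ acts by translating $y$. All $C^r$ and H\"older norms are taken in these charts.

A family of tensors on $P\times\ep^{-1}K$, depending on $t$, is \emph{bounded} if each of its $C^r$ norms is bounded. It is \emph{small} if each of these norms tends to zero as $t\to0$. Derivatives in $s$ are included. By interpolation, a bounded family that tends to zero uniformly is small over any compact subset of the interior of $K$. As $K\subset\Delta_0$ is arbitrary, we shrink it in this way without further comment.

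A family of maps to $P\times\bR^m$ is \emph{close to the identity} if, in each chart, it has a lift that commutes with the deck group and differs from the identity by a small amount. A family of maps to $Y$ is \emph{close to $\pr$} in the analogous sense.

\begin{lem}\label{l:embed}
Let $K$ lie in the interior of $K'$, and let $\Psi$ be close to the identity on $P\times\ep^{-1}K'$. For small $t$, the map $\Psi$ embeds $P\times\ep^{-1}K$, and the image of $\Psi$ contains $P\times\ep^{-1}K$.
\end{lem}

\begin{prop}\label{p:neck}
For small $t$ there is a diffeomorphism $U_t(K)\cong P\times\ep^{-1}K$, preserving the functions $x_a$, under which the complex structure of $X_t$ differs from that of the model by a small tensor. After $\Om_t$ is multiplied by a constant, the forms $\om_t-\om^0$ and $\Om_t-\Om^0$ are small. Moreover $\om_t$ is exact on $U_t(K)$.
\end{prop}

We make this identification from now on.

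\section{Construction of the fibration}\label{s:constr}

\subsection{Summary}
We deform the level sets of $x$ first to relations and then to special relations, keeping control of the dependence on the level. Action coordinates then give both the torus action and the uniqueness theorem.

\subsection{From level sets to relations}
The next lemma replaces the estimate that is lost in the collapse. It says that only one direction is bad, namely that of $\pr^*\om_Y$.

\begin{lem}\label{l:prim}
Let $\rho_s$, $s\in\ep^{-1}K$, be a small family of exact $2$-forms on $P$. Then
\[
\rho_s=\kappa(s)\,\pr^*\om_Y+d\beta_s ,
\]
where the function $\kappa$ and the family of $1$-forms $\beta_s$ are small.
\end{lem}

We absorb this direction into the scale.

\begin{prop}\label{p:rel}
There are a function $c_t(s)$, with $c_t(s)-c(\ep s)$ small, and a map $j^0$ close to the identity, such that $(\pr,j^0_s)$ is a relation of scale $c_t(s)$ for every $s\in\ep^{-1}K$. Here $j^0_s=j^0(\cdot,s)$.
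\end{prop}

\subsection{Correcting the phase}

\begin{prop}\label{p:special}
There are a map $q$ close to $\pr$ and a map $j$ close to the identity, such that $(q_s,j_s)$ is a special relation of scale $c_t(s)$ for every $s\in\ep^{-1}K$.
\end{prop}

\subsection{Action coordinates}\label{ss:action}
Say that a relation $(q',j')$ with source $P$ is \emph{$\delta$-near $s_0$} if it has lifts to the charts that commute with the deck group and are within $\delta$ of $(\pr,i_{s_0})$ in $C^1$. When $\delta$ is small, each leaf of such a relation is a graph $w=w(y)$ over $\bR^m/\pi\ep\bZ^m$, of slope $O(\delta)$. Let $\gamma_a$ be the loop in a leaf along which $y_a$ increases by $\pi\ep$ and the other $y_b$ are fixed.

Choose a primitive $\lambda$ of $\om_t$, and define the \emph{actions}
\begin{equation}\label{e:mu}
\mu_a(q',j')=\frac1\pi\int_{\gamma_a}j'^*\lambda-\frac{\delta_{a1}}{d_1},
\end{equation}
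where $\delta_{a1}$ is the Kronecker symbol. They do not depend on the leaf, because $j'^*\om_t$ vanishes on the preimage under $q'$ of a path. We write $\mu(s)$ for the actions of $(q_s,j_s)$.

\begin{prop}\label{p:action}
\begin{enumerate}[(a)]
\item For small $\delta$, a relation that is $\delta$-near $s_0$ has scale $1+\sum d_a\mu_a$.
\item Uniformly in $s$, we have $\partial\mu_a/\partial s_b=\ep\,\bigl(u_{ab}(\ep s)+o(1)\bigr)$.
\item The primitive $\lambda$ can be chosen so that $\mu(x/\ep)\to\nabla u(x)$ in $C^1(K)$.
\end{enumerate}
\end{prop}

Part (a) is the Duistermaat--Heckman formula \cite{DH} in this setting.

\subsection{Uniqueness}

\begin{thm}\label{t:unique}
There is $\delta>0$, depending on $K$, such that the following holds for all small $t$. Let $(q',j')$ be a special relation of any scale, which is $\delta$-near some $s_0\in\ep^{-1}K$. Then it has the same image in $Y\times X_t$ as $(q_s,j_s)$ for some $s$. If $Y$ is an elliptic curve, $q'$ may first have to be translated.
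\end{thm}

\section{The dual generalized complex manifold}\label{s:dual}

\subsection{Summary}
We recall the necessary definitions from \cite{BB} and give the precise form of Theorem \ref{it:3}.

\subsection{Spinors and canonical relations}\label{ss:spinors}
On a manifold of dimension $2N$, let $A$ be a complex $2$-form and let $f_1,\dots,f_r$ be complex $1$-forms. The spinor $\phi=\exp(A)\wedge f_1\wedge\dots\wedge f_r$ determines the subbundle
\[
E=\Bigl\{\xi-\iota_\xi A+f:\ f_1(\xi)=\dots=f_r(\xi)=0,\ f\in\operatorname{span}(f_1,\dots,f_r)\Bigr\}
\]
of the complexified sum of the tangent and cotangent bundles. If $(A-\bar A)^{N-r}\wedge\bigwedge f_l\wedge\bigwedge\bar f_l$ vanishes nowhere, then $E$ is the $i$-eigenbundle of a generalized almost complex structure. This structure is integrable if $d\phi=0$ \cite{Hi}. A symplectic form $\om$ corresponds to $\exp(i\om)$.

The twist of the structure replaces $A$ by $-A$, and products correspond to wedge products of spinors. The transform by a closed real $2$-form $\mathcal B$ multiplies $\phi$ by $\exp(-\mathcal B)$. A submanifold $\Gamma$ is \emph{generalized Lagrangian} if $T\Gamma\oplus\Ann(T\Gamma)$ is invariant under the structure. A \emph{canonical relation} is a generalized Lagrangian submanifold of a product whose first factor has been twisted. For all this see \cite[\S\S2.3, 2.5, 3.4, 4.2, 4.3, 6.3]{BB}.

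\subsection{The dual of the fibration}
Take $U,B,\mu,q$ as in Theorem \ref{it:1}, and write $c_\mu=1+\sum d_a\mu_a$. Let $v_a$ be the coordinates on the last factor of $\check U=Y\times B\times\bR^m$, and put $\zeta_a=v_a+i\mu_a$.

\begin{prop}\label{p:dual}
The torus bundle $U\to Y\times B$ has a connection $(\vartheta_a)$ with
\[
\om_t=c_\mu\,q^*\om_Y+\sum d\mu_a\wedge\vartheta_a .
\]
Let $R_a$ be its curvature forms on $Y\times B$. Then
\[
\check\phi=\exp\Bigl(\sum v_aR_a+ic_\mu\om_Y\Bigr)\wedge d\zeta_1\wedge\dots\wedge d\zeta_m
\]
is closed and defines a generalized complex structure on $\check U$. The submanifold $\Gamma=\check U\times_{Y\times B}U$ is generalized Lagrangian for the transform of the twisted product $\check U\times U$ by $\mathcal B=-d(\sum v_a\vartheta_a)$.
\end{prop}

The symplectic leaves of $\check U$ are the level sets of $\zeta$, with the forms $c_\mu\om_Y$. The part of $\Gamma$ over one leaf is the graph of one of our special relations.

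\section{Examples and counterexamples}\label{s:ex}

\subsection{Summary}
We illustrate the theorems on the quintic, and show why the scale cannot be held fixed.

\subsection{The quintic threefold}
Let $M=\bP^4$ and $L=\mathcal O(1)$. For the degrees $(1,4)$ and $(2,3)$ we have $m=1$, and $Y$ is a K3 surface. The generic region is foliated by hypersurfaces all of whose characteristics are closed. By Theorem \ref{t:LT}(a), the cube of the limiting scale $c$ is an affine function of $x$.

For the degrees $(1,1,3)$ and $(1,2,2)$ we have $m=2$, and $Y$ is an elliptic curve. The fibres are four-dimensional nilmanifolds, foliated by isotropic $2$-tori.

\subsection{The role of the scale}

\begin{example}\label{ex:small}
The term $\kappa\,\pr^*\om_Y$ in Lemma \ref{l:prim} cannot be dropped. If $d\xi=\pr^*\om_Y$, then \eqref{e:period}, applied to $\xi-\theta_1/d_1$, gives $\sum d_a\oint_a\xi=\pi$. The circles have length $\pi\ep$, so $\sup|\xi|\ge(C\ep)^{-1}$. Hence $\ep^{1/2}\pr^*\om_Y$ is a small exact form with no bounded primitive.
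\end{example}

\begin{example}
No single twisted product contains the fibration. Suppose $b_1(Y)=0$. Then $b_1(P)=m-1$, so by McLean's theorem \cite{Mc} a special relation of fixed scale moves in a family of dimension $m-1$. For $m=1$ it is rigid. The missing parameter is the scale.
\end{example}

\section{Proofs}\label{s:proofs}

\subsection{Summary}
We prove the statements of \S\S\ref{s:neck}--\ref{s:dual} in order, and deduce the theorems of the introduction. Throughout, $t$ is sufficiently small.

\subsection{Proofs for section \ref{s:neck}}

\begin{proof}[Proof of Lemma \ref{l:embed}]
Two points with the same image have nearby projections to $Y\times\bR^m$, so they lift to one chart. The lift of $\Psi$ commutes with the deck group. We may therefore choose the two lifted points to have the same image in the chart. A map of a convex set whose derivative is within $1/2$ of the identity is an injective immersion, so the points coincide. The claim about the image follows from the contraction principle in a chart.
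\end{proof}

\begin{proof}[Proof of Proposition \ref{p:neck}]
Choose $\delta>0$ such that $x_a\ge\delta$ and $1-\sum x_a\ge\delta$ on a neighbourhood of $K$. On the corresponding region of $X_t$, all of $F_0,\dots,F_m$ are $O(|t|^\delta)$, so the region lies near $Y$.

Take holomorphic coordinates $(w,z_0,\dots,z_m)$ on $M$, where $z_i$ represents $F_i$ in a frame of $L$. Let $f$ represent $F$. The equation of $X_t$ is
\[
z_0=-\frac{t}{z_1\cdots z_m}\,f(w,z),\qquad\text{and}\quad \frac{t}{z_1\cdots z_m}=O(|t|^\delta).
\]
It can be solved uniquely for $z_0$. Thus $w$ and $Z_a=-\ep\log z_a$ are local holomorphic coordinates on $X_t$. They are also coordinates on the model, where $y_a=\frac12\operatorname{Im}Z_a$ and $s_a-\operatorname{Re}Z_a$ is $\ep$ times a fixed function of $w$.

Call a quantity \emph{negligible} if it is bounded by a positive power of $|t|$, together with each of its derivatives in $(w,Z)$. Since $\partial/\partial Z_a=-T^{1/2}z_a\,\partial/\partial z_a$, the functions $z_0,\dots,z_m$ and $t/(z_1\cdots z_m)$ are negligible. So is the product of a negligible quantity with a power of $T$.

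Choose a smooth retraction $r$ of a neighbourhood of $Y$ in $M$ onto $Y$, and a unitary isomorphism $L\cong r^*(L|_Y)$ that is the identity over $Y$. The map $(r,F_1,\dots,F_m)$ sends our region to the model and preserves the $x_a$. In the coordinates $(w,Z)$ it differs from the identity by a negligible amount. The argument of Lemma \ref{l:embed} shows that it is a diffeomorphism from $U_t(K)$ onto $P\times\ep^{-1}K$. The two complex structures then differ negligibly. So do $\om_t^{\rm ans}$ and $\om^0$, since in these coordinates they are given by the same formula, with the metric of $L$ evaluated at $(w,z)$ and at $(w,0)$ respectively.

Up to a constant, $\Om_t$ is the Poincar\'e residue
\[
\frac{g(w,z)\,dw\wedge d\log z_1\wedge\dots\wedge d\log z_m}{1+t(z_1\cdots z_m)^{-1}\partial f/\partial z_0},
\]
where $g$ is holomorphic and $g(w,0)\,dw$ is the iterated residue $\Om_Y$. After rescaling, $\Om_t-\Om^0$ is therefore negligible.

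By \eqref{e:model}, the form $\om^0$ is bounded and uniformly equivalent to the Euclidean metric in $(w,Z)$. By Theorem \ref{t:LT}(b), $\om_t-\om^0$ tends to zero uniformly. Now a Ricci-flat K\"ahler metric on a ball that lies between $C^{-1}$ and $C$ times the Euclidean one has all its derivatives bounded on a smaller ball, in terms of $C$ alone \cite{SW}. Hence $\om_t$ is bounded, and $\om_t-\om^0$ is small by interpolation.

Finally, $\om_t$ is cohomologous to $\om_M$, and $\om_M=dd^c(Tx_1/d_1)$ on $U_t(K)$.
\end{proof}

\subsection{Proofs for section \ref{s:constr}}

\begin{proof}[Proof of Lemma \ref{l:prim}]
The operations below are linear and independent of $s$, so they commute with derivatives in $s$. We omit $s$ from the notation.

Let $V$ generate one circle factor of $\bT$, with flow $\varphi_\tau$. For closed $\rho$, Cartan's formula gives
\[
\frac1\pi\int_0^\pi\varphi_\tau^*\rho\,d\tau-\rho
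=d\Bigl(\frac1\pi\int_0^\pi(\pi-\tau)\,\varphi_\tau^*\iota_V\rho\,d\tau\Bigr).
\]
In a chart $V=\ep\,\partial/\partial y_a$, so the primitive on the right is small. Applying this to each circle in turn, we may assume that $\rho$ is $\bT$-invariant.

Being exact, $\rho$ then has an invariant primitive $\pr^*\gamma+\sum h_a\eta_a$, where the $h_a$ are functions on $Y$. Thus
\[
\rho=\pr^*\Bigl(d\gamma+\ep\sum d_ah_a\,\om_Y\Bigr)+\sum dh_a\wedge\eta_a .
\]
The forms $dh_a=-\iota_{\partial/\partial y_a}\rho$ are small. Let $h_a^0$ be the function of mean zero on $Y$ with $dh_a^0=dh_a$. It depends linearly on $\rho$ and is small.

The small form $\rho-d(\sum h_a^0\eta_a)$ is the pullback of a closed form $\rho'$ on $Y$, whose class is a multiple of $[\om_Y]$. On the fixed manifold $Y$, Hodge theory gives $\rho'=\kappa\,\om_Y+d(d^*G\rho')$, where $G$ is the Green operator. Both $\kappa$ and $d^*G\rho'$ are small.
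\end{proof}

\begin{proof}[Proof of Proposition \ref{p:rel}]
The forms $\rho_s=i_s^*\om_t-c(\ep s)\pr^*\om_Y$ are exact, and they are small by Proposition \ref{p:neck}. Apply Lemma \ref{l:prim} and put $c_t(s)=c(\ep s)+\kappa(s)$.

Fix $s$, and pull $\beta_s$ back to $P\times\{s':|s'-s|<1\}$. On this set the forms $\om_t-\tau\,d\beta_s$, $0\le\tau\le1$, are uniformly nondegenerate. Define $V_\tau$ by $\iota_{V_\tau}(\om_t-\tau\,d\beta_s)=\beta_s$. Its time-one flow $\varphi_s$ satisfies $\varphi_s^*(\om_t-d\beta_s)=\om_t$. Put $j_s^0=\varphi_s^{-1}\circ i_s$. Then
\[
(j_s^0)^*\om_t=i_s^*\om_t-d\beta_s=c_t(s)\,\pr^*\om_Y .
\]
The fields $V_\tau$ are small, together with their derivatives in the parameter $s$. So $j^0$ is close to the identity, and each $j_s^0$ is an embedding by Lemma \ref{l:embed}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:special}]
Write $\sigma_s=-c_t(s)\om_Y+\om_t$. The image $\Lambda_s^0$ of $(\pr,j_s^0)$ is Lagrangian for $\sigma_s$.

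\emph{Step 1: the equation.} The usual Weinstein chart is obtained from the normal exponential map, followed by Moser's argument with the radial homotopy operator. This construction is local along the Lagrangian, and involves no choice once a compatible metric is given. We apply it to $\Lambda^0_s$ with the product K\"ahler metric. In the charts all the data are bounded, uniformly nondegenerate and invariant under the deck group.

We obtain a bounded family of symplectic maps $\Phi_s$, from a disc bundle of fixed radius in $T^*P$ to $(Y\times X_t,\sigma_s)$, which extend $(\pr,j_s^0)$. Their images contain neighbourhoods of $\Lambda_s^0$ of fixed radius. After the radius is decreased, their lifts are injective, and hence so are the $\Phi_s$, by the deck group argument of Lemma \ref{l:embed}.

For a function $f$ on $P$ whose first two derivatives are below a fixed threshold, $\Phi_s\circ df$ is Lagrangian. Define
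\[
\Theta_s(f)=\arg\frac{(\Phi_s\circ df)^*(\overline\Om_Y\wedge\Om_t)}{\pr^*(\overline\Om_Y\wedge\Om_Y)\wedge\eta_1\wedge\dots\wedge\eta_m},
\]
using the branch near $0$. The denominator is a constant multiple of a real volume form, so $\Theta_s(f)$ is the phase, up to a constant. In a chart, $\Theta_s(f)$ is a smooth function of $s$, the point, and the first two derivatives of $f$. This function has bounded derivatives of every order, and does not involve $f$ itself. By Proposition \ref{p:neck}, $\Theta_s(0)$ is small. We shall solve
\begin{equation}\label{e:eq}
\Theta_s(f)=\psi,\qquad f(p_0)=0,
\end{equation}
for a function $f$ and a constant $\psi$, where $p_0\in P$ is a fixed point.

\emph{Step 2: the linear estimate.} By \eqref{e:var}, the linearization of $\Theta_s$ at $0$ is $D_s=\pm\Delta_s+W_s$. Here $\Delta_s$ is the Laplacian of the metric induced on $\Lambda^0_s$, and $W_s$ is a small vector field. We claim that
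\begin{equation}\label{e:est}
\|f\|_{C^{2,1/2}}+|\psi|\le C\,\|D_sf-\psi\|_{C^{0,1/2}}\qquad\text{whenever } f(p_0)=0 .
\end{equation}

Suppose not. Then there are sequences $t\to0$, $s$, $f$, $\psi$, with $\ep s\to x\in K$, for which the left side equals $1$ and $D_sf-\psi\to0$ in $C^{0,1/2}$. Pass to a subsequence such that $\psi$ converges, and $f$ converges in $C^2$ on compact subsets of each chart. The periods in $y$ tend to zero, so the limit is a function $f_\infty$ on $Y$, and $f-\pr^*f_\infty\to0$ uniformly on $P$.

In the charts, the induced metrics converge to the product of $2c(x)g_Y$ with a constant metric in $y$, where $g_Y$ is the metric of $\om_Y$. So the Laplacian of $f_\infty$ on $Y$ is a fixed nonzero multiple of $\lim\psi$. As $Y$ is closed and connected, $\lim\psi=0$ and $f_\infty$ is constant. The normalization gives $f_\infty=0$. The interior Schauder estimate in the charts,
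\[
\|f\|_{C^{2,1/2}}\le C\bigl(\|D_sf\|_{C^{0,1/2}}+\|f\|_{C^0}\bigr),
\]
now shows that $f\to0$ in $C^{2,1/2}$. This contradiction proves \eqref{e:est}.

The scalar elliptic operator $D_s$ has index zero. Hence so does $(f,\psi)\mapsto D_sf-\psi$ on the pairs with $f(p_0)=0$. By \eqref{e:est}, this operator is invertible with uniformly bounded inverse.

\emph{Step 3: the solution.} The linearization of $\Theta_s$ at $f$ differs from $D_s$ by at most $C\|f\|_{C^{2,1/2}}$, as an operator from $C^{2,1/2}$ to $C^{0,1/2}$. The contraction principle therefore gives a solution $(f_s,\psi_s)$ of \eqref{e:eq}, unique in a ball of fixed radius, with
\[
\|f_s\|_{C^{2,1/2}}+|\psi_s|\le C\,\|\Theta_s(0)\|_{C^{0,1/2}}\longrightarrow0
\]
uniformly in $s$. Schauder estimates in the charts bound all higher derivatives of $f_s$ along $P$.

The linearization at $f_s$ still satisfies \eqref{e:est}, so the solution is smooth in $s$. Differentiate \eqref{e:eq} $r$ times in $s$. This gives a linear equation for the $r$-th derivatives of $(f_s,\psi_s)$, whose right side involves only lower derivatives in $s$. By induction, \eqref{e:est} and Schauder estimates bound these derivatives in every $C^l$ norm. Thus $f$ is bounded as a function on $P\times\ep^{-1}K$. It tends to zero uniformly, so it is small.

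Put $(q_s,j_s)=\Phi_s\circ df_s$. Then $q$ is close to $\pr$ and $j$ is close to the identity. By Lemma \ref{l:embed}, $j_s$ is an embedding. The map $q_s$ is joined to $\pr$ by a path of submersions, so its fibres are connected. Finally, $(q_s,j_s)$ is Lagrangian for $\sigma_s$ and has constant phase.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:action}]
(a) Let $(q',j')$ have scale $c'$. The geodesic homotopy from $\pr$ to $q'$ consists of submersions. By Ehresmann's theorem there is an isotopy of $P$, ending at a diffeomorphism $\chi$ with $q'\circ\chi=\pr$, which maps fibres to fibres at every stage. By continuity, $\chi$ takes an orbit of the $a$-th circle to a loop that is homotopic to $\gamma_a$ within its leaf.

The form $\chi^*j'^*\lambda-(c'/d_1)\theta_1$ is closed. Its period over the $a$-th circle is
\[
\pi\bigl(\mu_a+\delta_{a1}(1-c')/d_1\bigr).
\]
Now \eqref{e:period} gives $\sum d_a\mu_a+1-c'=0$.

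(b) Take the loops $\gamma_a$ in the leaves over a fixed point of $Y$, and let $s_b$ vary. Their images under $j$ sweep out a cylinder, whose coordinate tangent vectors are $\partial/\partial s_b+o(1)$ and $\partial/\partial y_a+o(1)$. By \eqref{e:model}, $\om_t$ takes the value $u_{ab}(\ep s)+o(1)$ on this pair. The parameter $y_a$ runs over an interval of length $\pi\ep$, so the claim follows from Stokes' theorem.

(c) Enlarge $K$ to a finite union of closed balls, and treat its components separately. By (b), $\mu(x/\ep)-\nabla u(x)$ is within $o(1)$ in $C^1$ of a vector $\nu$ that depends only on $t$. By (a) and Proposition \ref{p:rel}, $\sum d_a\nu_a=o(1)$. Changing $\nu$ by $o(1)$, we may assume $\sum d_a\nu_a=0$. Then $\sum\nu_a\theta_a$ is closed, and subtracting it from $\lambda$ replaces $\mu$ by $\mu-\nu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:unique}]
We carry out the construction on a neighbourhood of $K$. Take $t$ so small that each $(q_s,j_s)$ is $\delta$-near $s$.

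Let $\mu'$ be the actions of $(q',j')$. Join its loop $\gamma_a$ to that of $(q_{s_0},j_{s_0})$ by a straight cylinder in a chart. This cylinder has circumference $O(\ep)$ and width $O(\delta)$, so $|\mu'-\mu(s_0)|\le C\delta\ep$. By Proposition \ref{p:action}(b) and the inverse function theorem, there is $s$ with $|s-s_0|\le C\delta$ and $\mu(s)=\mu'$. By part (a) of that proposition, the scale of $(q',j')$ is $c_t(s)$.

The image of $(q',j')$ is thus Lagrangian for $\sigma_s$, and is within $C\delta$ of $\Lambda_s^0$ in $C^1$. So it is the image under $\Phi_s$ of the graph of a closed $1$-form $\alpha$, with $\|\alpha\|_{C^1}\le C\delta$.

Up to sign, $\oint_a\alpha$ is the $\sigma_s$-area of a straight cylinder joining the loops $\gamma_a$ of $(q',j')$ and $(q_s,j_s)$. The term $\om_t$ contributes $\pi(\mu_a'-\mu_a(s))=0$. The term $\om_Y$ contributes zero too, since the cylinder projects into a ball in $Y$ and its boundary circles project to points. Therefore $[\alpha]$ vanishes on the fibres of $\pr$, and is pulled back from $H^1(Y;\bR)$.

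If $b_1(Y)=0$, then $\alpha$ is exact. Otherwise $Y$ is an elliptic curve. The class of $\alpha$ in $H^1(Y;\bR)$ has size $O(\delta)$, because a basis of $H_1(Y)$ lifts to loops of bounded length. Translating $q'$ by a vector $\xi$ preserves the special condition and changes this class by $\pm c_t(s)[\iota_\xi\om_Y]$. A translation of size $O(\delta)$ therefore makes $\alpha$ exact.

Write $\alpha=df'$. Both $\Theta_s(f')$ and $\Theta_s(f_s)$ are constant. Integrating the linearization of $\Theta_s$ along the segment from $f_s$ to $f'$, we find that $D(f'-f_s)$ is constant. Here $D$ is a linear operator without zeroth order term, and it is elliptic if $\delta$ is small. Evaluating at a maximum and at a minimum of $f'-f_s$ shows that the constant is zero. By the strong maximum principle, $f'-f_s$ is constant. Hence $\alpha=df_s$.
\end{proof}

\begin{proof}[Proofs of Theorems \ref{it:1} and \ref{it:2}]
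Choose an open set $O\supset K$ that is relatively compact in $\Delta_0$, and apply the preceding results on a neighbourhood of its closure. By Lemma \ref{l:embed}, $j$ is a diffeomorphism from $P\times\ep^{-1}O$ onto an open set $U\supset U_t(K)$. By Proposition \ref{p:action}(c), $x\mapsto\mu(x/\ep)$ is $C^1$-close to the embedding $\nabla u$. It is therefore a diffeomorphism from $O$ onto an open set $B$.

Transport $\mu$ and $q$ to $U$ by $j$. The fibres of $\mu$ are the submanifolds $j_s(P)$. Parts (b) and (c) follow from Lemma \ref{l:rel} and Propositions \ref{p:special} and \ref{p:action}(a). Part (d) follows from Proposition \ref{p:action}(c).

For (a) we use the classical argument for action variables \cite{Ne}. Since the fibres are coisotropic, the Hamiltonian fields $X_{\mu_b}$ commute and frame the characteristic leaves. Each leaf is thus $\bR^m$ modulo a lattice. The loop $\gamma_a$ is homotopic in its leaf to a time-one orbit of a field $\sum_b\ell_{ab}X_{\mu_b}$, and the rows of the matrix $\ell$ form a basis of the lattice. Move this orbit in a family of loops contained in leaves, and apply Stokes' theorem to \eqref{e:mu}. The result is
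\[
d\mu_a=\pi^{-1}\sum_b\ell_{ab}\,d\mu_b .
\]
So the lattice is $\pi\bZ^m$. The flows define a free action of $\bT$, whose orbits are the fibres of $(q,\mu)$.

The statement about volume is Theorem \ref{t:LT}(c). Theorem \ref{it:2} is Theorem \ref{t:unique}.
\end{proof}

\subsection{Proofs for section \ref{s:dual}}

\begin{proof}[Proof of Proposition \ref{p:dual} and Theorem \ref{it:3}]
The invariant form $\om_t-c_\mu q^*\om_Y$ vanishes on the fibres of $\mu$. It can therefore be written as $\sum d\mu_a\wedge\vartheta_a$, and by averaging we may take the $\vartheta_a$ invariant. Contraction with $X_{\mu_b}$ gives $\vartheta_a(X_{\mu_b})=\delta_{ab}$, so $(\vartheta_a)$ is a connection.

The equation $d\om_t=0$ reads $dc_\mu\wedge\om_Y=\sum d\mu_a\wedge R_a$. Hence
\[
d\Bigl(\sum v_aR_a+ic_\mu\om_Y\Bigr)=\sum d\zeta_a\wedge R_a ,
\]
and $d\check\phi=0$. The nondegeneracy condition of \S\ref{ss:spinors} holds because $c_\mu>0$.

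After the transform by $\mathcal B$, the twisted product has the spinor $\exp(A)\wedge d\zeta_1\wedge\dots\wedge d\zeta_m$, where
\[
A=-\sum v_aR_a-ic_\mu\om_Y+i\om_t+d\Bigl(\sum v_a\vartheta_a\Bigr).
\]
On $\Gamma\cong U\times\bR^m$ this form restricts to $\sum d\zeta_a\wedge\vartheta_a$.

Put $\mathcal T=(T\Gamma\oplus\Ann(T\Gamma))\otimes\bC$, which has rank $4n$. Let $\xi$ be a complex tangent vector of $\Gamma$ with $d\zeta_a(\xi)=0$ for all $a$. Then $\iota_\xi A$ restricts on $\Gamma$ to $-\sum\vartheta_a(\xi)\,d\zeta_a$. So
\[
\xi-\iota_\xi A-\sum\vartheta_a(\xi)\,d\zeta_a\ \in\ E\cap\mathcal T .
\]
Such vectors $\xi$ form a space of dimension $(2n+m)-m=2n$. Since $\mathcal T$ is real and $E\cap\overline E=0$, it follows that $\mathcal T=(E\cap\mathcal T)\oplus(\overline E\cap\mathcal T)$. Thus $\mathcal T$ is invariant, and $\Gamma$ is generalized Lagrangian.
\end{proof}

\begin{thebibliography}{SYZ}

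\bibitem[Be]{Be} O.~Ben-Bassat, \emph{Mirror symmetry and generalized complex manifolds, I}, J. Geom. Phys. \textbf{56} (2006).

\bibitem[BB]{BB} O.~Ben-Bassat and M.~Boyarchenko, \emph{Submanifolds of generalized (almost) complex manifolds}, arXiv preprint, September 2003; see also J. Symplectic Geom. \textbf{2} (2004). Section numbers refer to the preprint.

\bibitem[CG]{CG} G.~R.~Cavalcanti and M.~Gualtieri, \emph{Generalized complex geometry and T-duality}, CRM Proc. Lecture Notes \textbf{50} (2010).

\bibitem[DH]{DH} J.~J.~Duistermaat and G.~J.~Heckman, \emph{On the variation in the cohomology of the symplectic form of the reduced phase space}, Invent. Math. \textbf{69} (1982).

\bibitem[GS]{GS} V.~Guillemin and S.~Sternberg, \emph{Some problems in integral geometry and some related problems in micro-local analysis}, Amer. J. Math. \textbf{101} (1979).

\bibitem[HL]{HL} R.~Harvey and H.~B.~Lawson, \emph{Calibrated geometries}, Acta Math. \textbf{148} (1982).

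\bibitem[Hi]{Hi} N.~Hitchin, \emph{Generalized Calabi--Yau manifolds}, Q. J. Math. \textbf{54} (2003).

\bibitem[L1]{L1} Y.~Li, \emph{Strominger--Yau--Zaslow conjecture for Calabi--Yau hypersurfaces in the Fermat family}, Acta Math. \textbf{229} (2022).

\bibitem[L2]{L2} Y.~Li, \emph{Intermediate complex structure limit for Calabi--Yau metrics}, Invent. Math. \textbf{240} (2025).

\bibitem[LT]{LT} Y.~Li and V.~Tosatti, \emph{Generic regularity of intermediate complex structure limits}, arXiv:2511.04651.

\bibitem[Mc]{Mc} R.~C.~McLean, \emph{Deformations of calibrated submanifolds}, Comm. Anal. Geom. \textbf{6} (1998).

\bibitem[Ne]{Ne} N.~N.~Nekhoroshev, \emph{Action-angle variables and their generalizations}, Trans. Moscow Math. Soc. \textbf{26} (1972).

\bibitem[Ru]{Ru} W.-D.~Ruan, \emph{Deformation of integral coisotropic submanifolds in symplectic manifolds}, J. Symplectic Geom. \textbf{3} (2005).

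\bibitem[SW]{SW} M.~Sherman and B.~Weinkove, \emph{Interior derivative estimates for the K\"ahler--Ricci flow}, Pacific J. Math. \textbf{257} (2012).

\bibitem[SYZ]{SYZ} A.~Strominger, S.-T.~Yau and E.~Zaslow, \emph{Mirror symmetry is T-duality}, Nuclear Phys. B \textbf{479} (1996).

\bibitem[SZ]{SZ} S.~Sun and R.~Zhang, \emph{Complex structure degenerations and collapsing of Calabi--Yau metrics}, arXiv:1906.03368.

\bibitem[TY]{TY} R.~P.~Thomas and S.-T.~Yau, \emph{Special Lagrangians, stable bundles and mean curvature flow}, Comm. Anal. Geom. \textbf{10} (2002).

\bibitem[We]{We} A.~Weinstein, \emph{Symplectic geometry}, Bull. Amer. Math. Soc. \textbf{5} (1981).

\bibitem[Za]{Za} M.~Zambon, \emph{An example of coisotropic submanifolds $C^1$-close to a given coisotropic submanifold}, Differential Geom. Appl. \textbf{26} (2008).

\bibitem[Zh]{Zh} Y.~Zhang, \emph{Collapsing of Calabi--Yau manifolds and special Lagrangian submanifolds}, Univ. Iagel. Acta Math. \textbf{54} (2017).

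\bibitem[Zi]{Zi} F.~Ziltener, \emph{Coisotropic submanifolds, leaf-wise fixed points, and presymplectic embeddings}, J. Symplectic Geom. \textbf{8} (2010).

\end{thebibliography}

\end{document}
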